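\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{exam}[theo]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pP}{\mathbb{P}}
\newcommand{\pQ}{\mathbb{Q}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\sy}{\mathsf{y}}
\newcommand{\sz}{\mathsf{z}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Av}{Av}

\begin{document}

\title[An elementary proof for rank one pseudo-maximum likelihood]{An Elementary Proof of the Variational Formula for Rank One Pseudo-Maximum Likelihood}
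\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Grant, Jagannath and Ko found a Parisi-type formula for the constrained maximum of a pseudo-likelihood in rank one matrix estimation, and used it to describe the performance of the pseudo-maximum likelihood estimator. We give a short proof of this theorem for an arbitrary compact parameter set. No version of the Parisi formula is assumed, and the proof does not use ultrametricity, Ruelle probability cascades, large deviations or $\Gamma$-convergence. The main step is an overlap estimate which follows from two integrations by parts.
\end{abstract}
\maketitle

\section{Introduction}

Consider a symmetric $N\times N$ data matrix $Y$ with independent upper entries, where the law of $Y_{ij}$ depends on a hidden vector $x^0$ through $x^0_ix^0_j/\sqrt N$. A statistician chooses a function $g$, which need not be the true log-likelihood, and a compact set $\Omega\subseteq\R$, and estimates $x^0$ by maximizing
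\[
\sum_{i\le j}g\Big(Y_{ij},\frac{x_ix_j}{\sqrt N}\Big)\qquad\text{over }x\in\Omega^N.
\]
Maximum likelihood and least squares for spiked matrices and dense block models are of this form.

Bayesian inference for such data is well understood, both when the model is known \cite{LKZ,LM} and when it is mismatched \cite{GKKZ}. The optimization problem was solved by Grant, Jagannath and Ko \cite[Theorems 2.1 and 2.2]{GJK}. They showed that the maximum over vectors with prescribed norm and prescribed overlap with $x^0$ converges to a zero temperature Parisi formula, of the kind obtained for spin glasses in \cite{AC,JS,CP}. The maximizers of this formula then locate the estimator.

Their proof draws on much of the theory surrounding the Parisi formula \cite{Guerra,Tal06,PanVec}. After passing to a Gaussian model, it computes a positive temperature free energy by means of Ruelle probability cascades, the Ghirlanda--Guerra identities \cite{GG} and Panchenko's ultrametricity theorem \cite{PanUltra}. It treats the constraints by a G\"artner--Ellis argument on the cascade, and reaches zero temperature through the $\Gamma$-convergence theorem of \cite{JS}. Chen and Issa \cite{CI} have since simplified the treatment of the constraints for the Gaussian model at positive temperature. Their starting point is the Parisi formula with a linear tilt, whose proof again uses ultrametricity.

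We give here a proof which needs none of these results. Apart from the construction of the PDE solution appearing in the statement, it uses only textbook tools: Gaussian integration by parts and concentration, the norm of a Gaussian matrix, and the inequalities of Hoeffding, McDiarmid and Burkholder. The theorem is stated in Section~\ref{sec:main}. Two details of the statement in \cite{GJK} have to be corrected; see Remarks~\ref{rem:holder} and~\ref{rem:const}.

We now describe the method and its sources. The upper bound is Guerra's interpolation \cite{Guerra}, and the lower bound is the cavity scheme of Aizenman, Sims and Starr \cite{ASS} with a single cavity spin. Three things make the lower bound short.
\begin{enumerate}
\item We add a weak external field which is revealed in $r$ stages. The overlap of two samples that share the first $k$ stages has a variance bounded, up to a vanishing error, by the $k$th increment of a bounded increasing sequence (Lemma~\ref{lem:overlap}). It therefore concentrates for most $k$. This takes the place of ultrametricity.
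\item We replace the constraints by a quadratic penalty. Its linearization in the cavity step produces the Lagrange multipliers, even on the boundary of the domain. This takes the place of the large deviation argument.
\item The cavity step produces a step function which is already admissible in the zero temperature infimum. Hence no limit of variational problems has to be taken.
\end{enumerate}

The closest precedent for (1) is OpenAI's proof of the M\'ezard--Parisi formula for diluted models \cite{OAI}. The strategy of avoiding ultrametricity by working with a finite auxiliary hierarchy, delaying a branching by one level and averaging over levels is due to that paper, which also contains the density formula behind Lemma~\ref{lem:change}. It is carried out there with Poisson perturbations and expansions over trees. In our setting two integrations by parts suffice. One is a relative of the covariance bound in stochastic localization \cite{Eldan,EM}, and the other is in the spirit of \cite{GG}. Synchronization of the overlap with a hierarchical field was obtained from ultrametricity by Mourrat \cite{Mourrat}; see also \cite{EK}, and see \cite{BM} for an approach to overlap concentration through the Brascamp--Lieb inequality. Averaging the disorder with a positive exponent appears in \cite{Tal07}, and concentrating the self-overlap by a linear perturbation appears in \cite{Mourrat,Chen}. The reduction to Gaussian noise follows \cite{LKZ,GKKZ,GJK} and uses Lindeberg's method \cite{CH,Chatterjee}.

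\section{Variational Characterization of the Pseudo-Likelihood}\label{sec:main}

\subsection{The model and its assumptions}
Let $\Omega,\Omega_0\subseteq\R$ be nonempty compact sets. The signal $x^0=x^{0,N}\in\Omega_0^N$ is deterministic (a random signal is handled by conditioning). It is called \emph{tame} if its empirical measure converges weakly to a probability measure $\pQ$.

For $w$ in a neighbourhood of $0$, let $\pP_w$ be a probability measure with density $e^{g_0(y,w)}$ with respect to Lebesgue or counting measure. The entries $Y_{ij}$, $i\le j$, are independent, and $Y_{ij}$ has law $\pP_w$ with $w=x^0_ix^0_j/\sqrt N$. Nothing is assumed about the joint law for different $N$. As in \cite{GJK}, we assume throughout that each $f\in\{g_0,g\}$ is measurable, is three times continuously differentiable in $w$, and satisfies
\begin{equation}\label{eq:reg}
\E_0|\partial_wf(Y,0)|^4<\infty,\qquad \|\partial_w^2f(\cdot,0)\|_\infty<\infty,\qquad\|\partial_w^3f\|_\infty<\infty .
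\end{equation}

\subsection{Information parameters}
The pair $(g_0,g)$ is \emph{well-scored} if $\E_0\,\partial_wg(Y,0)=0$. Its \emph{information parameters} are then
\[
\beta_1=\E_0\big[(\partial_wg(Y,0))^2\big],\qquad
\beta_2=\E_0\big[\partial_wg(Y,0)\,\partial_wg_0(Y,0)\big],\qquad
\beta_3=-\E_0\big[\partial^2_wg(Y,0)\big].
\]

\subsection{The limiting pseudo-likelihood and the performance of the estimator}
For $x\in\Omega^N$ put
\[
\ell_N(x)=\frac1N\sum_{i\le j}\Big[g\Big(Y_{ij},\frac{x_ix_j}{\sqrt N}\Big)-g(Y_{ij},0)\Big],\qquad
u_N(x)=(S_N(x),M_N(x))=\Big(\frac{|x|^2}N,\frac{x\cdot x^0}N\Big).
\]
For $u=(S,M)\in\R^2$, let $B(u,\eps)=u+[-\eps,\eps]^2$ and $\Omega^N_\eps(u)=\{x\in\Omega^N:u_N(x)\in B(u,\eps)\}$. We set $\max\emptyset=-\infty$. The limit is a function $\psi:\R^2\to[-\infty,\infty)$, defined in Section~\ref{sec:psi}, which depends only on $\beta_1,\beta_2,\beta_3$, $\Omega$ and $\pQ$. Its effective domain is the nonempty compact convex set
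\[
\cC=\Big\{(S,M):\ \mu S+\lambda M\le\int\max_{s\in\Omega}(\mu s^2+\lambda s\theta)\,\pQ(d\theta)\ \text{ for all }\mu,\lambda\in\R\Big\}.
\]

\begin{theo}\label{thm:local}
Let the signal be tame and let $(g_0,g)$ be well-scored. Almost surely, for every $u\in\R^2$,
\[
\lim_{\eps\to0}\lim_{N\to\infty}\max_{\Omega^N_\eps(u)}\ell_N=\psi(u).
\]
The inner limit exists for every $\eps>0$ if $u\in\cC$, and for all small $\eps$ otherwise.
\end{theo}

\begin{theo}\label{thm:global}
Under the same hypotheses, the following hold almost surely. First, $\max_{\Omega^N}\ell_N\to\max_\cC\psi$. Second, for any choice of maximizers $\hat x^N$ of $\ell_N$ on $\Omega^N$, the sequence $u_N(\hat x^N)$ is bounded and each of its limit points maximizes $\psi$.
\end{theo}

\begin{prop}\label{prop:reg}
The function $\psi$ is finite and continuous on $\cC$, and equals $-\infty$ elsewhere. It is $\frac12$-H\"older on every compact subset of the relative interior of $\cC$.
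\end{prop}

\begin{rem}\label{rem:holder}
In \cite{GJK}, $\psi$ is said to be H\"older continuous without qualification. This can fail at the boundary of $\cC$, even when $\Omega$ is $\{\pm1\}$ or $[-1,1]$. See Example~\ref{ex:holder}.
\end{rem}

\subsection{The formula for $\psi$}\label{sec:psi}
Let $S\ge0$, $\nu=(\mu,\lambda)\in\R^2$ and $\theta\in\Omega_0$. Let $\gamma=m(t)\,dt+c\,\delta_S$ be a finite measure on $[0,S]$, with $m\ge0$ nondecreasing and $c\ge0$. Denote by $\Phi^\theta$ the weak solution on $[0,S]\times\R$ of
\begin{equation}\label{eq:pde}
\partial_t\Phi=-\frac{\beta_1}2\big(\partial_y^2\Phi+m(t)(\partial_y\Phi)^2\big),\qquad
\Phi(S,y)=\max_{s\in\Omega}\Big(ys+\lambda s\theta+\Big(\mu+\frac{\beta_1c}2\Big)s^2\Big).
\end{equation}
Define
\[
\cP_u(\gamma,\nu)=\int\Phi^\theta(0,0)\,\pQ(d\theta)-\nu\cdot u-\frac{\beta_1}2\int_0^St\,d\gamma(t),\qquad
\cE(u)=\inf_{\gamma,\nu}\cP_u(\gamma,\nu),
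\]
and set $\cE(u)=-\infty$ if $S<0$. Then
\[
\psi(u)=\cE(u)+\Theta(u),\qquad\text{where}\quad\Theta(S,M)=\frac{\beta_2M^2}2-\frac{\beta_3S^2}4.
\]

We recall how the solution is constructed; see \cite{JT} and \cite[Appendix A]{JS}. If $m$ equals $\zeta>0$ on $[q,q')$, then, with $n$ a standard Gaussian,
\begin{equation}\label{eq:CH}
\Phi(q,y)=\zeta^{-1}\log\E\exp\zeta\,\Phi\big(q',y+\sqrt{\beta_1(q'-q)}\,n\big).
\end{equation}
For a fixed terminal condition, the solution is a Lipschitz function of $m$ from $L^1$ to $L^\infty$, with a constant depending only on $\beta_1$ and $\Omega$. Also, replacing $(c,\mu)$ by $(0,\mu+\beta_1c/2)$ does not change $\cP_u$. The infimum may therefore be restricted to $c=0$ and to positive nondecreasing step functions $m$. We write $\cP_u(m,\nu)$ in that case.

\begin{rem}\label{rem:const}
The PDE is printed in \cite{GJK} with $\beta_1/4$ in place of $\beta_1/2$, which is a misprint. Indeed, take $\beta_1>0$, $\Omega=\{1\}$ and $u=(1,\int\theta\,d\pQ)$. Then $\ell_N\to\Theta(u)$, so $\cE(u)$ must vanish. Equation \eqref{eq:pde} gives $\cP_u=\frac{\beta_1}2\int_0^1(1-t)m\,dt$, with infimum $0$. The printed constant gives $\frac{\beta_1}4\int_0^1(1-2t)m\,dt$, with infimum $-\infty$.
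\end{rem}

\appendix

\section{Outline of the Proof}

Throughout, $C$ denotes a constant which may depend on $\Omega,\Omega_0,g_0,g$, and on $u$ when that point is fixed. Any further dependence is shown by subscripts.

Let $W=(W_{ij})_{i,j\le N}$ have independent standard Gaussian entries, and define
\[
H_N(x)=\sqrt{\frac{\beta_1}{2N}}\sum_{i,j\le N}W_{ij}x_ix_j,\qquad\text{so that}\quad
\E H_N(x)H_N(x')=\frac{\beta_1}{2N}(x\cdot x')^2 .
\]
Since $\E\|W\|_{\mathrm{op}}\le C\sqrt N$, there is a random variable $\Lambda_N$ with $\E\Lambda_N\le C$ such that
\begin{equation}\label{eq:lip}
|H_N(x)-H_N(x')|\le\Lambda_N\sqrt N\,|x-x'|\qquad\text{for all }x,x'\in\Omega^N\cup\{0\}.
\end{equation}
The maximum, over a subset of $\Omega^N$, of $H_N$ plus a deterministic function is $C\sqrt N$-Lipschitz in $W$. By Gaussian concentration it is sub-Gaussian about its mean, with variance proxy $CN$.

The first step, proved in Appendix~\ref{app:univ}, replaces the data by $H_N$.

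\begin{prop}[Universality]\label{prop:univ}
Let $(g_0,g)$ be well-scored. For any deterministic nonempty compact sets $\Sigma_N\subseteq\Omega^N$,
\[
\max_{\Sigma_N}\ell_N-\E\max_{\Sigma_N}\Big[\frac{H_N}N+\Theta(u_N)\Big]\to0\qquad\text{a.s.}
\]
\end{prop}

The second step solves the Gaussian problem. Put $\cE_N(u,\eps)=\frac1N\E\max_{\Omega^N_\eps(u)}H_N$.

\begin{prop}[Gaussian formula]\label{prop:gauss}
Let the signal be tame. For all $\beta_1\ge0$, $u\in\R^2$ and $\eps>0$,
\[
\lim_{\eps'\to0}\limsup_{N\to\infty}\cE_N(u,\eps')\ \le\ \cE(u)\ \le\ \liminf_{N\to\infty}\cE_N(u,\eps).
\]
\end{prop}

Appendix~\ref{app:hier} collects the calculus needed for both inequalities. The first is proved in Appendix~\ref{app:upper}, and the second in Appendices~\ref{app:overlap} and~\ref{app:lower}. The results of Section~\ref{sec:main} are deduced in Appendices~\ref{app:reg} and~\ref{app:main}.

\section{Universality}\label{app:univ}

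\begin{proof}[Proof of Proposition~\ref{prop:univ}]
\emph{Step 1: Expansion.} Write $\xi=\partial_wg(Y,0)$, $\chi=\partial_w^2g(Y,0)$ and $\xi_0=\partial_wg_0(Y,0)$. By \eqref{eq:reg}, $d\pP_w/d\pP_0=\exp(w\xi_0+O(w^2))$ uniformly in $Y$. This has mean one for small $w$ of either sign, so $|\xi_0|$ has an exponential moment under $\pP_0$. Hence $d\pP_w/d\pP_0=1+w\xi_0+O(w^2)$ in $L^4(\pP_0)$, and H\"older's inequality gives
\[
\E_w\xi=\beta_2w+O(w^2),\quad\Var_w\xi=\beta_1+O(w),\quad\E_w|\xi|^3=O(1),\quad\E_w\chi=-\beta_3+O(w).
\]
Let $\hat\xi_{ij}$ and $\hat\chi_{ij}$ be the values of $\xi$ and $\chi$ at $Y_{ij}$, minus their means. By Taylor's theorem, uniformly on $\Omega^N$,
\[
N\ell_N(x)=\frac1{\sqrt N}\sum_{i\le j}\hat\xi_{ij}x_ix_j+N\Theta(u_N(x))+\frac1{2N}\sum_{i\le j}\hat\chi_{ij}x_i^2x_j^2+O(\sqrt N).
\]
The third term is at most $\frac CN\max_{s,s'\in\{\pm1\}^N}\sum_{i\le j}\hat\chi_{ij}s_is'_j$ in absolute value. The $\hat\chi_{ij}$ are bounded, so this is almost surely $O(\sqrt N)$ by Hoeffding's inequality, a union bound and Borel--Cantelli. It remains to study $f(\hat\xi)$, the maximum over $\Sigma_N$ of the first two terms.

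\emph{Step 2: Concentration.} The function $f$ is $CN^{-1/2}$-Lipschitz in each entry. Revealing the entries one at a time gives at most $N^2$ martingale differences, each of $L^3$ norm at most $CN^{-1/2}$. By Burkholder's inequality, $\|f(\hat\xi)-\E f(\hat\xi)\|_3\le C\sqrt N$. A deviation of size $\delta N$ thus has probability at most $C_\delta N^{-3/2}$, which is summable.

\emph{Step 3: Comparison.} We can write $H_N(x)=N^{-1/2}\sum_{i\le j}\xi'_{ij}x_ix_j$, where the $\xi'_{ij}$ are independent centred Gaussians with variance $\beta_1$ off the diagonal and $\beta_1/2$ on it. We must show that $\E f(\hat\xi)-\E f(\xi')=o(N)$.

Replace $\Sigma_N$ by a $1/N$-net of itself in the sup norm, with at most $(CN)^N$ points. This changes both expectations by $O(\sqrt N)$. Next replace the maximum by $\alpha^{-1}\log\sum\exp(\alpha\,\cdot)$, with an error $O(\alpha^{-1}N\log N)$. In each entry, the resulting function has second and third derivatives bounded by $C\alpha/N$ and $C\alpha^2/N^{3/2}$. Now exchange $\hat\xi_{ij}$ for $\xi'_{ij}$ one entry at a time, expanding to second order. The means agree, the third absolute moments are bounded, and the off-diagonal variances differ by $O(N^{-1/2})$. The total cost is $O((\alpha+\alpha^2)\sqrt N)$. Take $\alpha=N^{1/6}$.
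\end{proof}

\section{Hierarchical Free Energies}\label{app:hier}

\subsection{Definitions}
Fix exponents $0=\zeta_{-1}<\zeta_0\le\dots\le\zeta_{r+1}=L$, and put $p_k=\zeta_{k+1}-\zeta_k$. Let $\omega_0,\dots,\omega_r$ be independent finite families of independent standard Gaussians. We allow $\omega_0$ to contain some independent bounded variables as well. The variables in $\omega_k$ are said to have \emph{level} $k$. The last variable, $\omega_{r+1}=\sigma$, is the \emph{spin}, and ranges over a finite set $\Sigma$.

An \emph{energy} is a function $U(\omega_0,\dots,\omega_r,\sigma)$ which is affine in the Gaussians, with coefficients that are bounded functions of the other variables. Its \emph{free energy} is defined by
\[
U_{r+1}=U,\qquad U_{k-1}=\frac1{\zeta_k}\log\int e^{\zeta_kU_k}\,d\omega_k\quad(0\le k\le r+1),\qquad F(U)=U_{-1},
\]
where $d\omega_k$ is the law of $\omega_k$ for $k\le r$, and counting measure for $k=r+1$. Its \emph{Gibbs measure} $\la\cdot\ra$ draws $\omega_0,\dots,\omega_{r+1}$ in turn, with conditional densities $e^{\zeta_k(U_k-U_{k-1})}$. The joint density is therefore
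\begin{equation}\label{eq:density}
\exp\Big(LU-\sum_{k=-1}^rp_kU_k\Big).
\end{equation}
Note that $\la\cdot\ra$ averages over all variables, so it is not random. Let $\la\cdot\ra_k$ be the conditional expectation given $\omega_0,\dots,\omega_k$, with $\la\cdot\ra_{-1}=\la\cdot\ra$. A \emph{$k$-replica} is a second sample which keeps $\omega_0,\dots,\omega_k$ and redraws the later variables, conditionally independently. Its spin is denoted by $\sigma^{(k)}$.

Each $U_k$ is monotone in $U$ and commutes with adding constants. If $U$ and $U'$ involve disjoint sets of variables, including separate spins, then $F(U+U')=F(U)+F(U')$ and the Gibbs measure is a product. In particular, variables on which $U$ does not depend remain independent under $\la\cdot\ra$ and keep their laws.

Each $U_k$ is Lipschitz in the Gaussians, so \eqref{eq:density} grows at most exponentially. This justifies the differentiations and integrations by parts below. Let $V$ be another energy, and let dots denote derivatives of $(U+tV)_k$ at $t=0$. The recursion gives
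\[
\dot U_{k-1}=\la\dot U_k\ra_{k-1},\qquad\ddot U_{k-1}=\big\la\ddot U_k+\zeta_k(\dot U_k-\dot U_{k-1})^2\big\ra_{k-1}.
\]
By induction and the orthogonality of martingale increments,
\begin{equation}\label{eq:deriv}
\dot U_k=\la V\ra_k,\qquad\ddot U_k\ge\zeta_0\big\la(V-\la V\ra_k)^2\big\ra_k .
\end{equation}
Thus $(U+tV)_k$ is convex in $t$, and
\begin{equation}\label{eq:jensen}
(U+V)_k\ge U_k+\la V\ra_k .
\end{equation}
If a Gaussian $n$ of level $j$ has coefficient $c$ in $U$, then \eqref{eq:deriv} gives $\partial_nU_k=\la c\ra_k$ for $k\ge j$, while $\partial_nU_k=0$ for $k<j$. Integrating by parts against \eqref{eq:density}, we obtain
\begin{equation}\label{eq:ibp}
\la nf(\sigma)\ra=\Big\la f(\sigma)\Big(Lc-\sum_{k=j}^rp_k\la c\ra_k\Big)\Big\ra .
\end{equation}

\subsection{Interpolation and change of measure}
A \emph{field} is a finite sum $G(\sigma)=\sum_in_ic_i(\sigma)$, where the $n_i$ are distinct Gaussian coordinates and the functions $c_i$ are deterministic. Its \emph{covariance up to level $k$} is the sum of $c_i(\sigma)c_i(\sigma')$ over those $i$ for which $n_i$ has level at most $k$.

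\begin{lem}[Interpolation]\label{lem:interp}
Let the energy $U$ and the fields $G,G'$ involve disjoint sets of Gaussians. Let $D_k$ be the covariance of $G$ up to level $k$ minus that of $G'$. For $0<t<1$,
\[
\frac d{dt}F\big(U+\sqrt t\,G+\sqrt{1-t}\,G'\big)=\frac L2\la D_r(\sigma,\sigma)\ra^t-\frac12\sum_{k=0}^rp_k\la D_k(\sigma,\sigma^{(k)})\ra^t,
\]
where $\la\cdot\ra^t$ is the Gibbs measure of the interpolating energy.
\end{lem}

\begin{proof}
By \eqref{eq:deriv}, the derivative is $\la G\ra^t/(2\sqrt t)-\la G'\ra^t/(2\sqrt{1-t})$. Apply \eqref{eq:ibp} to each term of $G$ and $G'$, and use that $\la c\,\la c\ra_k\ra=\la c(\sigma)c(\sigma^{(k)})\ra$ for any Gibbs measure.
\end{proof}

\begin{lem}[Change of measure]\label{lem:change}
Let $\la\cdot\ra$ and $\la\cdot\ra^V$ be the Gibbs measures of $U$ and $U+V$. If $f\ge0$ is a function of a sample and its $k$-replica, where $0\le k\le r$, then
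\[
\la f\ra^V\le\la e^{8L|V|}\ra^{1/2}\la f^2\ra^{1/2}.
\]
\end{lem}

\begin{proof}
Put $\delta_j=(U+V)_j-U_j$, and let primes denote evaluation on the replica. Adding $V$ multiplies the conditional density at level $j$ by $e^{\zeta_j(\delta_j-\delta_{j-1})}$. So the new law of the pair has a density $\rho$ with respect to the old one, given by
\[
\log\rho=LV+LV'-\sum_{j=-1}^rp_j\delta_j-\zeta_{k+1}\delta_k-\sum_{j=k+1}^rp_j\delta_j'.
\]
By \eqref{eq:jensen}, $-\delta_j\le\la|V|\ra_j$. The absolute values of the coefficients sum to $4L$. Hence $2\log\rho$ is at most $8L$ times a convex combination of $|V|$, $|V'|$ and their conditional expectations. Jensen's inequality gives $\la\rho^2\ra\le\la e^{8L|V|}\ra$, and Cauchy--Schwarz finishes the proof.
\end{proof}

\subsection{The functional as a free energy}
For $0<\eta<1$, cut $\R$ into closed intervals of length $\eta$. Let $\Xi$ consist of the least and greatest points of $\Omega$ in each interval that meets $\Omega$. Then $|\Xi|\le C/\eta$, and each $s\in\Omega$ can be rounded both up and down to $\Xi$ with error at most $\eta$. Fix $u=(S,M)$ with $S\ge0$, and put
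\[
\tau(s,\theta)=(s^2-S,\ s\theta-M).
\]
Given $0=q_{-1}\le q_0\le\dots\le q_r=S$, let $m=\zeta_k$ on $[q_{k-1},q_k)$. With Gaussians $n_k,n_k'$ of level $k$, define
\begin{equation}\label{eq:fields}
\sz=\sum_{k=0}^r\sqrt{\beta_1(q_k-q_{k-1})}\;n_k,\qquad
\sy=\sum_{k=0}^r\sqrt{\beta_1(q_k^2-q_{k-1}^2)/2}\;n_k'.
\end{equation}
Their covariances up to level $k$ are $\beta_1q_k$ and $\beta_1q_k^2/2$. For $a\in\R$, the energy $a\sy$, which has no spin, satisfies
\begin{equation}\label{eq:Fy}
F(a\sy)=\frac{a^2\beta_1}4\sum_{k=0}^r\zeta_k(q_k^2-q_{k-1}^2)=\frac{a^2\beta_1}2\int_0^St\,m(t)\,dt .
\end{equation}
For a single spin $s\in\Xi$ and fixed $\theta\in\Omega_0$, we have
\begin{equation}\label{eq:Fz}
-C\eta|\nu|\ \le\ F\big(s\sz+\nu\cdot\tau(s,\theta)\big)-\big(\Phi^\theta(0,0)-\nu\cdot u\big)\ \le\ \frac{\log|\Xi|}L .
\end{equation}
To see this, note that the same bounds hold, for every $y\in\R$, for the difference
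\[
\frac1L\log\sum_{s\in\Xi}e^{L(ys+\nu\cdot\tau(s,\theta))}-\max_{s\in\Omega}\big(ys+\nu\cdot\tau(s,\theta)\big).
\]
(For the lower bound, round the maximizer in the direction of the sign of $y$.) The remaining steps of the recursion for $F$ are exactly \eqref{eq:CH}, and they preserve uniform bounds.

\section{The Variational Formula: Upper Bound}\label{app:upper}

\begin{proof}[Proof of the first inequality in Proposition~\ref{prop:gauss}]
If $S<0$ then $\Omega^N_\eps(u)$ is empty for small $\eps$, so let $S\ge0$. Fix $\nu$ and a positive nondecreasing step function $m$, with values $\zeta_0,\dots,\zeta_r$ and breakpoints $q_k$. Take $L\ge\max(\zeta_r,2)$ and $\eps=\eta=1/L$. We need only consider those $N$ for which $\Omega^N_\eps(u)$ is nonempty. Round each of its points down to $\Xi^N$, and call the resulting set $\Sigma$. Then $|u_N-u|\le C/L$ on $\Sigma$.

Give $H_N$ level $0$, and let $\sz_1,\dots,\sz_N$ be independent copies of $\sz$. Apply Lemma~\ref{lem:interp} on $\Sigma$ with $U=0$, $G=H_N+\sqrt N\,\sy$ and $G'=\sum_ix_i\sz_i$. Here
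\[
D_k(x,x')=\frac{N\beta_1}2\Big(\frac{x\cdot x'}N-q_k\Big)^2\ge0,\qquad D_r(x,x)\le\frac{CN}{L^2},
\]
so $F(G)\le F(G')+CN/L$. By Jensen's inequality, $F(H_N)\ge\E\max_\Sigma H_N$. Together with \eqref{eq:lip} and \eqref{eq:Fy}, this gives
\[
\frac{F(G)}N\ge\cE_N(u,1/L)+\frac{\beta_1}2\int_0^St\,m(t)\,dt-\frac CL .
\]
To bound $F(G')$, add $\sum_i\nu\cdot\tau(x_i,x_i^0)$ to the energy, which changes it by at most $CN|\nu|/L$ on $\Sigma$. Then enlarge $\Sigma$ to $\Xi^N$. The sites decouple, and \eqref{eq:Fz} yields
\[
\frac{F(G')}N\le\frac1N\sum_{i\le N}\Phi^{x^0_i}(0,0)-\nu\cdot u+\frac{C(|\nu|+\log L)}L .
\]
The map $\theta\mapsto\Phi^\theta(0,0)$ is Lipschitz and the signal is tame. Therefore
\[
\limsup_{N\to\infty}\cE_N(u,1/L)\le\cP_u(m,\nu)+\frac{C(|\nu|+\log L)}L.
\]
Let $L\to\infty$, and take the infimum over $m$ and $\nu$.
\end{proof}

\section{Concentration of the Overlap}\label{app:overlap}

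From now on $r\ge2$ and the exponents are equally spaced:
\[
\zeta_k=(k+1)p,\qquad p_k=p=\frac L{r+2}.
\]
Let the spin $x$ range over a finite subset of $\Omega^N$. For $1\le k\le r$, let $\omega_k=h_k$ be a standard Gaussian vector in $\R^N$, and let $a_k>0$. Consider any energy of the form
\begin{equation}\label{eq:form}
U=U^\circ(\omega_0,x)+\sum_{k=1}^ra_k\,h_k\cdot x .
\end{equation}
Variances and covariances in this section refer to its Gibbs measure. Define
\[
\bar x_k=\la x\ra_k,\qquad R_k=\frac{x\cdot x^{(k)}}N,\qquad Q_k=\la R_k\ra=\frac{\la|\bar x_k|^2\ra}N,\qquad Z_k=\frac{h_k\cdot x}{Na_k}.
\]
Since $(\bar x_k)$ is a martingale,
\begin{equation}\label{eq:mart}
\frac1N\la|\bar x_{k+1}-\bar x_k|^2\ra=Q_{k+1}-Q_k,\qquad0\le Q_0\le\dots\le Q_r\le\la S_N\ra\le C.
\end{equation}

\begin{lem}\label{lem:overlap}
There is a constant $C$, depending only on $\Omega$, such that for $1\le k\le r-1$,
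\[
\la(R_k-Q_k)^2\ra\le C(Q_{k+1}-Q_k)+\frac C{p^2}\Big(\frac1{Na_{k+1}^2}+\Var(Z_{k+1}-Z_k)\Big).
\]
\end{lem}

\begin{proof}
Write
\begin{equation}\label{eq:three}
R_k-Q_k=\frac{x^{(k)}\cdot(x-\bar x_{k+1})}N+\frac{x^{(k)}\cdot(\bar x_{k+1}-\bar x_k)}N+\Big(\frac{x^{(k)}\cdot\bar x_k}N-Q_k\Big).
\end{equation}
By Cauchy--Schwarz and \eqref{eq:mart}, the middle term has second moment at most $C(Q_{k+1}-Q_k)$.

\emph{Step 1: The first term.} Given $\omega_0,\dots,\omega_k$, the vector $h_{k+1}$ has Lebesgue density proportional to $e^{-\Psi}$, where $\Psi=|h_{k+1}|^2/2-\zeta_{k+1}U_{k+1}$. For a fixed direction $v\in\R^N$, integration by parts gives
\[
\la\partial_v^2\Psi\ra_k=\la(\partial_v\Psi)^2\ra_k\ge0.
\]
Using \eqref{eq:deriv} with $V=a_{k+1}v\cdot x$, and $\zeta_{k+1}\ge\zeta_0=p$, we deduce that
\[
|v|^2\ge\zeta_{k+1}\la\partial_v^2U_{k+1}\ra_k\ge p^2a_{k+1}^2\big\la\big(v\cdot(x-\bar x_{k+1})\big)^2\big\ra_k .
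\]
The replica is conditionally independent of $(x,\bar x_{k+1})$, so we may take $v=x^{(k)}$. The first term of \eqref{eq:three} thus has second moment at most $C/(Np^2a_{k+1}^2)$.

\emph{Step 2: The last term.} Put $A_j=x\cdot\bar x_j/N$, which has mean $Q_j$. The last term of \eqref{eq:three} has the same law as $A_k-Q_k$, so we must bound $\Var A_k$. With $x$ held fixed, consider the directional derivative
\[
\partial=\frac xN\cdot\Big(\frac1{a_k}\nabla_{h_k}-\frac1{a_{k+1}}\nabla_{h_{k+1}}\Big).
\]
The functions $U_j$ and $\bar x_j$ depend on $h_1,\dots,h_r$ only through the partial sum $\sum_{i\le j}a_ih_i$, and $\partial$ moves only the $k$th partial sum. Hence $\partial$ annihilates $U$, $A_{k+1}$ and every $U_j$ with $j\ne k$, whereas $\partial U_k=A_k$. By \eqref{eq:density}, the logarithm of the Gibbs density, with the Gaussian weights included, has derivative
\[
\partial\Big(LU-p\sum_{j=-1}^rU_j-\frac12\sum_{j=1}^r|h_j|^2\Big)=Z_{k+1}-Z_k-pA_k .
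\]
Integrating by parts against $A_{k+1}-Q_{k+1}$ gives
\[
p\Cov(A_k,A_{k+1})=\Cov(Z_{k+1}-Z_k,\,A_{k+1}).
\]
It follows that $2\Cov(A_k,A_{k+1})\le\Var A_{k+1}+p^{-2}\Var(Z_{k+1}-Z_k)$. Therefore
\begin{align*}
\Var A_k&=\Var(A_{k+1}-A_k)+2\Cov(A_k,A_{k+1})-\Var A_{k+1}\\
&\le C(Q_{k+1}-Q_k)+p^{-2}\Var(Z_{k+1}-Z_k),
\end{align*}
where we used Cauchy--Schwarz and \eqref{eq:mart} once more.
\end{proof}

\section{The Variational Formula: Lower Bound}\label{app:lower}

Fix $u=(S,M)$. We may assume that $\cE(u)>-\infty$, and so $S\ge0$. Fix $L\ge2$, and set
\[
K=L^3,\qquad\eta=L^{-4}.
\]
The limits will be taken in the order $N\to\infty$, $r\to\infty$, $L\to\infty$.

For now we replace the signal by independent samples $\theta_1,\theta_2,\dots$ from $\pQ$. These samples and the matrix $W$ have level $0$. For $x\in\Xi^N$, define
\[
T=\sum_{i\le N}\tau(x_i,\theta_i)\in\R^2,\qquad
U^N=H_N(x)-\frac KN|T|^2+b\cdot T+\sum_{k=1}^ra_k\,h_k\cdot x,\qquad F_N=F(U^N).
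\]
The parameters $(a,b)$ lie in $[1/r,2/r]^{r+2}$, and $\Av$ denotes the uniform average over this cube.

Let $U$ be the energy $U^N$ with $H_N$ multiplied by $\sqrt{N/(N+1)}$. It has the form \eqref{eq:form}, and $\la\cdot\ra$, $R_k$ and $Q_k$ will refer to it. Put
\[
d=\frac{\la T\ra}N,\qquad\Delta=\Big\la\Big|\frac TN-d\Big|^2\Big\ra+\frac1r\sum_{k=1}^{r-1}\la(R_k-Q_k)^2\ra .
\]
Both $d$ and $\Delta$ are deterministic, and $|d|\le C$.

\begin{lem}\label{lem:av}
We have $\Av\Delta\le C/r+C_{L,r}/N$.
\end{lem}

\begin{proof}
By \eqref{eq:deriv} and \eqref{eq:ibp}, the derivatives
\[
\nabla_bF(U)=\la T\ra,\qquad\partial_{a_k}F(U)=\la h_k\cdot x\ra=a_k\Big\la L|x|^2-p\sum_{j=k}^rx\cdot\bar x_j\Big\ra
\]
are bounded by $CLN$. Hence each pure second derivative of $F(U)$ in $(a,b)$ has average at most $CLrN$. By \eqref{eq:deriv}, these second derivatives dominate $p$ times the variances of the coordinates of $T$ and of $h_k\cdot x$. So the coordinates of $T/N$ and the variables $Z_k$ have averaged variance at most $C_{L,r}/N$. Now sum Lemma~\ref{lem:overlap} over $k$, and use $\sum_k(Q_{k+1}-Q_k)\le C$.
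\end{proof}

\begin{lem}[Cavity step]\label{lem:cavity}
For all $N$, $r$ and $(a,b)$,
\[
F_{N+1}-F_N\ge\cE(u)-\frac CL-C_L\Big(\sqrt\Delta+\frac1r+\frac1N\Big).
\]
\end{lem}

\begin{proof}
\emph{Step 1: Adding a spin.} Write points of $\Xi^{N+1}$ as $\sigma=(x,s)$, and abbreviate $\tau=\tau(s,\theta_{N+1})$. For two such points let $R=x\cdot x'/N$. The terms of $H_{N+1}(\sigma)$ without $s$ form the Hamiltonian in $U$. The other terms form a field $J$ of level $0$, with covariance $\beta_1Rss'+O(1/N)$. Let $J'$ be an independent copy of $H_N/\sqrt{N+1}$, also of level $0$. Its covariance is $\beta_1R^2/2+O(1/N)$, and $F(U+J')=F_N$.

On passing from $N$ to $N+1$, the terms containing $T$ increase by
\[
\frac KN|T|^2-\frac K{N+1}|T+\tau|^2+b\cdot\tau=K|d|^2+\nu\cdot\tau+X,
\]
where
\[
\nu=b-2Kd,\qquad|\nu|\le CK,\qquad|X|\le CK\Big(\Big|\frac TN-d\Big|+\frac1N\Big).
\]
This $\nu$ will be the Lagrange multiplier. For the order parameter, take
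\[
q_k=\min(Q_k,S)\quad(0\le k<r),\qquad q_r=S,
\]
and let $m$, $\sz$, $\sy$ be the corresponding objects from \eqref{eq:fields}, built from new Gaussians. The first coordinate of $T/N$ is $S_N-S$. So \eqref{eq:mart} gives $Q_k\le S+|d|$, and hence $|q_k-Q_k|\le|d|$ for $k<r$.

On the spin set $\Xi^{N+1}$, define
\[
V_t=\nu\cdot\tau+\sqrt t\,(J+\sy)+\sqrt{1-t}\,(J'+s\sz),\qquad\phi(t)=F(U+V_t),
\]
and let $\la\cdot\ra^t$ be the Gibbs measure of $U+V_t$. Regard $U$ as an energy on this larger space. Under its Gibbs measure the old variables have the same law as before, and the new Gaussians are standard and independent of everything else. Given $\sigma$ and $\theta_{N+1}$, the variable $V_t$ is then Gaussian with mean $O(K)$ and variance $O(1)$. By Lemma~\ref{lem:change},
\begin{equation}\label{eq:transfer}
\la f\ra^t\le C_L\la f^2\ra^{1/2}
\end{equation}
for every function $f\ge0$ of a sample and a replica. The constant does not depend on $r$, $N$, $t$ or $(a,b)$.

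\emph{Step 2: The endpoints.} By additivity, $\phi(0)=F_N+F(s\sz+\nu\cdot\tau)$. Apply Jensen's inequality to the average over $\theta_{N+1}$, and then \eqref{eq:Fz} and \eqref{eq:Fy}. Since $\eta|\nu|\le C/L$, we get
\begin{equation}\label{eq:end0}
\phi(0)\ge F_N+\cP_u(m,\nu)+F(\sy)-C/L .
\end{equation}
At the other end,
\[
U^{N+1}+\sy=(U+V_1)+K|d|^2+X+s\sum_{k=1}^ra_kh_{k,N+1}.
\]
The energy $U+V_1$ does not involve the Gaussians $h_{k,N+1}$, so the last term has mean zero under $\la\cdot\ra^1$. By \eqref{eq:jensen} and \eqref{eq:transfer},
\begin{equation}\label{eq:end1}
F_{N+1}+F(\sy)\ge\phi(1)+K|d|^2-C_L\big(\sqrt\Delta+1/N\big).
\end{equation}

\emph{Step 3: The derivative.} Apply Lemma~\ref{lem:interp} to the energy $U+\nu\cdot\tau$ and the fields $J+\sy$ and $J'+s\sz$. We have
\[
D_k(\sigma,\sigma')=\beta_1(R-q_k)\Big(ss'-\frac{R+q_k}2\Big)+O(1/N),
\]
so $|D_k|\le C(|R-q_k|+1/N)$. In the diagonal term, $|S_N-q_r|\le|d|+|T/N-d|$. In the replica terms with $1\le k\le r-1$, $|R_k-q_k|\le|d|+|R_k-Q_k|$. The replica terms with $k=0$ and $k=r$ contribute at most $Cp\le CL/r$. By \eqref{eq:transfer} and Cauchy--Schwarz in $k$,
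\begin{equation}\label{eq:slope}
|\phi'(t)|\le CL|d|+C_L\Big(\sqrt\Delta+\frac1r+\frac1N\Big).
\end{equation}
Combine \eqref{eq:end0}, \eqref{eq:end1} and \eqref{eq:slope}. The lemma follows, because $\cP_u(m,\nu)\ge\cE(u)$ and
\[
K|d|^2-CL|d|\ge-\frac{C^2L^2}{4K}=-\frac{C^2}{4L}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of the second inequality in Proposition~\ref{prop:gauss}]
Average Lemma~\ref{lem:cavity} over $(a,b)$, use Lemma~\ref{lem:av}, and sum over $N$. This gives
\begin{equation}\label{eq:cesaro}
\liminf_{N\to\infty}\frac{\Av F_N}N\ge\cE(u)-\frac CL-\frac{C_L}{\sqrt r}.
\end{equation}
It remains to remove the hierarchy, the random signal and the penalty. Let
\[
\Gamma(\theta)=\max_{x\in\Omega^N}\Big(H_N(x)-\frac KN|T|^2\Big),
\]
which is $CK$-Lipschitz in each $\theta_i\in\Omega_0$.

Raising $\zeta_1,\dots,\zeta_r$ to $L$ can only increase $(U^N)_0$, and the $h_k$ can then be integrated explicitly. Since $\sum_ka_k^2\le4/r$ and $|b\cdot T|\le CN/r$, we find
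\[
(U^N)_0\le\Gamma(\theta)+\frac{N\log|\Xi|}L+\frac{CLN}r .
\]
Gaussian concentration in $W$ and McDiarmid's inequality in $\theta$ give $p^{-1}\log\E e^{p\Gamma(\theta)}\le\E\Gamma(\theta)+CpK^2N$. As $\zeta_0=p\le L/r$, it follows that
\[
\frac{F_N}N\le\frac{\E\Gamma(\theta)}N+\frac{C\log L}L+\frac{C_L}r .
\]

Next, the mean of $\Gamma(\theta)$ over $W$ is a symmetric function of $\theta_1,\dots,\theta_N$. The empirical measures of $\theta$ and $x^0$ both converge to $\pQ$ on the compact set $\Omega_0$. After sorting, these two vectors are therefore at expected $\ell^1$ distance $o(N)$. Thus $\E\Gamma(\theta)=\E\Gamma(x^0)+o(N)$. Letting $r\to\infty$ in \eqref{eq:cesaro}, we obtain
\[
\liminf_{N\to\infty}\frac{\E\Gamma(x^0)}N\ge\cE(u)-\frac{C\log L}L .
\]

Finally, for the signal $x^0$ the penalty is $KN|u_N-u|^2$. So $\Gamma(x^0)$ is at most the larger of $\max_{\Omega^N_\eps(u)}H_N$ and $\max_{\Omega^N}H_N-KN\eps^2$. Each of these has variance $O(N)$, unless the first is $-\infty$. Using \eqref{eq:lip} to bound the mean of the second, we conclude that
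\[
\max\Big(\liminf_{N\to\infty}\cE_N(u,\eps),\ C-L^3\eps^2\Big)\ge\cE(u)-\frac{C\log L}L .
\]
Let $L\to\infty$.
\end{proof}

\section{Regularity of the Limit}\label{app:reg}

\begin{proof}[Proof of Proposition~\ref{prop:reg}]
Since $\Theta$ is a polynomial, it is enough to study $\cE$. We do so through Proposition~\ref{prop:gauss}. The function $\cE$ depends on the signal only through $\pQ$. We may therefore choose a tame signal for which $I_0=\{i:x_i^0=0\}$ has limiting density $\pQ(\{0\})$, such as a typical i.i.d.\ sample.

\emph{Step 1: The domain.} If $\beta_1=0$, then by homogeneity in $\nu$, $\cE$ equals $0$ on $\cC$ and $-\infty$ elsewhere. Proposition~\ref{prop:gauss} in this case says the following. For $u\in\cC$ and any $\eps>0$, the set $\Omega^N_\eps(u)$ is nonempty for large $N$. For $u\notin\cC$ and small $\eps$, it is empty for large $N$. By compactness,
\begin{equation}\label{eq:near}
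\max_{x\in\Omega^N}\operatorname{dist}(u_N(x),\cC)\to0 .
\end{equation}
These sets do not depend on $\beta_1$, and $0\le\cE_N(u,\eps)\le C$ whenever $\Omega^N_\eps(u)$ is nonempty. So for every $\beta_1$, $\cE$ is finite exactly on $\cC$. It is also upper semicontinuous, since $\cE(v)\le\limsup_N\cE_N(u,\eps)$ for $v\in B(u,\eps/2)$.

\emph{Step 2: Segments.} We claim that, for $u,v\in\cC$ and $0<t\le1$,
\begin{equation}\label{eq:segment}
\cE((1-t)u+tv)\ge\cE(u)-C\sqrt t,
\end{equation}
with $C$ independent of $u$ and $v$. Take $x\in\Omega^N_\eps(u)$ and $x'\in\Omega^N_\eps(v)$, and replace each $x_i$ by $x_i'$ independently with probability $t$. By Chebyshev's inequality, for $N$ large uniformly in $x$ and $x'$, some outcome lies in $\Omega^N_{2\eps}((1-t)u+tv)$ and differs from $x$ in at most $2tN$ places. The claim follows from \eqref{eq:lip}.

If $u,u'\in\cC$ are at distance at least $\rho$ from the relative boundary, then $u'=(1-t)u+tv$ for some $v\in\cC$ and $t\le|u-u'|/\rho$, and likewise with $u$ and $u'$ exchanged. This proves the H\"older bound. Near a point $u$ which is not extreme, the planar convex set $\cC$ coincides with a line, a half-plane or the plane. So \eqref{eq:segment} also gives lower semicontinuity on $\cC$ at such a point.

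\emph{Step 3: Extreme points.} Let $u$ be extreme, and take $v\in\cC$, $x\in\Omega^N_\eps(u)$ and $x'\in\Omega^N_\eps(v)$. Call a quantity \emph{small} if it vanishes, uniformly in $x$ and $x'$, as $N\to\infty$, then $\eps\to0$, then $v\to u$. Exchange the coordinates of $x$ and $x'$ on a set $I$. The two resulting values of $u_N$ are at small distance from $\cC$ by \eqref{eq:near}, and their midpoint is at small distance from $u$. By extremality and compactness, both are at small distance from $u$, uniformly in $I$. Taking $I=I_0$ and $I=\{i:\pm(x_i'-x_i)x_i^0>0\}$, we see that
\[
\frac1N\sum_{i\in I_0}\big((x_i')^2-x_i^2\big)\qquad\text{and}\qquad\frac1N\sum_{i\le N}|x_i'-x_i|\,|x_i^0|
\]
are small. The upper density of $\{i:0<|x_i^0|\le t\}$ tends to $0$ with $t$, so $\frac1N\sum_{i\notin I_0}|x_i'-x_i|$ is small too.

Suppose that the first sum is nonnegative; otherwise read ``minimal'' for ``maximal'' below. For $s\in\Omega$, let $\hat s$ be a nearest point to $s$ among the points of $\Omega$ of maximal modulus. By compactness, $|\hat s-s|\le\delta+C_\delta|\hat s^2-s^2|$ for every $\delta>0$. Define $x''$ to agree with $x'$ off $I_0$. On $I_0$, start from $x$ and replace $x_i$ by $\hat x_i$, one site at a time, until the sum of squares over $I_0$ first reaches or passes that of $x'$. Then $u_N(x'')=u_N(x')+O(1/N)$, and $\frac1N\sum_i|x_i''-x_i|$ is small. By \eqref{eq:lip}, $\cE_N(v,2\eps)$ is at least $\cE_N(u,\eps)$ minus a small quantity. This is lower semicontinuity at $u$.
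\end{proof}

\begin{exam}\label{ex:holder}
Let $\beta_1>0$, let $\Omega$ be $\{\pm1\}$ or $[-1,1]$, and let $\pQ((0,t])=1/(1-\log t)$ for $0<t\le1$. Put $M_*=\int\theta\,d\pQ$. Every $x\in\Omega^N_\eps(1,M_*)$ satisfies $\frac1N\sum_i(1-x_i)x_i^0\le\eps+o(1)$. As $\pQ$ has no atom at $0$, this forces $|x-\mathbf 1|^2/N\to0$ when $N\to\infty$ and then $\eps\to0$. By \eqref{eq:lip}, $\cE(1,M_*)=0$.

Now fix a small $t>0$ and let $I=\{i:x_i^0\le t\}$. Put $x_i=1$ off $I$, and $x_i=\operatorname{sgn}\sum_{j\notin I}(W_{ij}+W_{ji})$ on $I$. Only the couplings between $I$ and its complement contribute to the mean of $H_N(x)$, which gives $\E H_N(x)\ge c|I|$ with $c>0$ independent of $t$. Moreover $u_N(x)$ is within $o(1)$ of the segment $\{1\}\times[M_*-2t,M_*]$. Cover this segment by finitely many small boxes, and apply Proposition~\ref{prop:gauss} and Gaussian concentration. We obtain
\[
\sup_{M_*-2t\le M\le M_*}\cE(1,M)\ge\frac c{1-\log t}.
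\]
Hence $\psi$ is not H\"older continuous on $\cC$ at $(1,M_*)$, for any exponent.
\end{exam}

\section{Proofs of the Main Theorems}\label{app:main}

For $D\subseteq\R^2$, write $\ell_N^*(D)=\sup\{\ell_N(x):x\in\Omega^N,\ u_N(x)\in D\}$. Apply Proposition~\ref{prop:univ} to the sets $\{x:u_N(x)\in B\}$, for each of the countably many closed boxes $B$ with rational corners, along those $N$ for which the set is nonempty. We work on the resulting event of probability one.

Given $u\in\R^2$ and $0<\eps<1$, choose a rational box with $B(u,\eps)\subseteq B\subseteq B(u,2\eps)$. Then
\[
\cE_N(u,\eps)-C\eps-o(1)\le\ell_N^*(B)-\Theta(u)\le\cE_N(u,2\eps)+C\eps+o(1).
\]
By Proposition~\ref{prop:gauss}, both the lower and the upper limit of $\ell_N^*(B)$ tend to $\psi(u)$ as $\eps\to0$. Consequently, for all open sets $O$ and all closed sets $D$,
\begin{equation}\label{eq:openclosed}
\liminf_{N\to\infty}\ell_N^*(O)\ge\sup_O\psi,\qquad\limsup_{N\to\infty}\ell_N^*(D)\le\sup_D\psi .
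\end{equation}
For the second bound, intersect $D$ with a compact set containing the range of every $u_N$, and cover the intersection by finitely many such boxes.

\begin{proof}[Proof of Theorem~\ref{thm:local}]
If $u\notin\cC$, then $B(u,\eps)$ misses $\cC$ for small $\eps$, and the inner limit is $-\infty$ by \eqref{eq:openclosed}. If $u\in\cC$, then by convexity every point of $B(u,\eps)\cap\cC$ is a limit of points of $\cC$ in the interior of the box. Since $\psi$ is continuous on $\cC$, it has the same supremum over the box and over its interior. By \eqref{eq:openclosed}, the inner limit exists and equals $\sup_{B(u,\eps)}\psi$. This tends to $\psi(u)$ as $\eps\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:global}]
The convergence of the maximum is \eqref{eq:openclosed} with $O=D=\R^2$. The sequence $u_N(\hat x^N)$ is bounded because $\Omega$ and $\Omega_0$ are. For $\delta>0$, let $D$ be the set of points at distance at least $\delta$ from the maximizers of $\psi$. By Proposition~\ref{prop:reg}, $\sup_D\psi<\max_\cC\psi$. So \eqref{eq:openclosed} gives $\ell_N^*(D)<\max_{\Omega^N}\ell_N$ for large $N$, and then $u_N(\hat x^N)\notin D$. Since $\delta$ is arbitrary, every limit point maximizes $\psi$.
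\end{proof}

\end{document}
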